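# Termination probabilities cannot be approximated for probabilistic vector addition systems or order-2 recursion schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The termination probability of a probabilistic program can be approached from below. We ask when it can be computed to a prescribed precision. We answer this negatively for two standard models whose non-probabilistic reachability problem is decidable: probabilistic vector addition systems with constant weights (stochastic Petri nets), and order-2 probabilistic recursion schemes. In both, no algorithm distinguishes termination probability 1 from termination probability close to 0. For the first model, almost-sure termination, recurrence and positive recurrence are also undecidable. For the second, almost-sure termination is $\Pi^0_2$-complete. This settles two open problems of Abdulla, Ben Henda and Mayr and one of Kobayashi, Dal Lago and Grellois.

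## 1. Introduction

Feng et al. [10] bound the termination probability of a possibly divergent loop from below by strengthening its guard. Later proof rules are complete up to arbitrarily small error [19, 21]. These methods do not tell us when a lower bound is close to the true value. For Turing-complete languages no algorithm can tell us this [17]. The real question concerns models whose non-probabilistic versions are decidable, so that the only obstacle is probabilistic divergence. We consider two such models.

A **pVASS** (probabilistic vector addition system with states) has finitely many control states, finitely many counters over $\mathbb N$, and finitely many transitions with constant positive integer weights. A transition changes the control state and adds $-1$, $0$ or $1$ to each counter. It is enabled if no counter would become negative. An enabled transition is chosen with probability proportional to its weight. The system *terminates* at a deadlock. There are no zero tests. Encoding control states as places gives a stochastic Petri net with constant weights.

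A **PHORS** (probabilistic higher-order recursion scheme) is a simply typed, call-by-name recursive program with rational probabilistic choice and no data other than functions [18].

### Previous results

Reachability probabilities can be approximated for probabilistic pushdown automata [7, 8], for probabilistic lossy channel systems, and for pVASS with *upward-closed* targets [1, 9].

Abdulla, Ben Henda and Mayr [1] showed that almost-sure reachability of an upward-closed set is undecidable for pVASS, although its probability is approximable. They left two problems open:

- Can the probability of visiting a target infinitely often be approximated?
- Is it decidable whether that probability is zero?

Long-run behaviour is understood for one counter and for "stable" systems with two counters [4].

A chain is *decisive* if it almost surely reaches either the target or a state from which the target is unreachable. Finkel, Haddad and Ye [11] proved decisiveness undecidable when exact zero tests or counter-dependent weights are allowed; see also [12]. Stability is undecidable for walks with exact zero tests [14], for deterministic queueing networks [15], and for signed Hawkes processes [2].

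For order-2 PHORS, Kobayashi, Dal Lago and Grellois [18] proved that almost-sure termination is $\Pi^0_1$-hard. They left open whether the termination probability can be approximated. Decidable fragments are studied in [6, 20].

### New results

Throughout, $M$ is a deterministic two-counter machine started with zero counters.

**Theorem A.** From $M$ one can compute a pVASS $\mathcal V$, a control state *head*, and a counter vector $x^*$ with the following properties. Let $p_N$ be the termination probability from $(\mathit{head},Nx^*)$, for $N\ge1$.

1. The only deadlock reachable from these configurations is $(\mathit{head},0)$, and it always remains reachable.
2. If $M$ halts, then $p_N=1$ for all $N$, and the expected running time is $O(N)$.
3. If $M$ does not halt, then $p_N\to0$.

One can also compute:

4. a pVASS $\mathcal V^\circ$ whose reachable configurations form an irreducible Markov chain, positive recurrent if $M$ halts and transient otherwise;
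5. a pVASS $\mathcal V'$ that terminates almost surely from *every* configuration if and only if $M$ halts.

**Corollary.** The following hold for pVASS.

- (a) For any fixed $\varepsilon<1/2$, no algorithm approximates within $\varepsilon$ the probability of termination, of reaching a given configuration, or of visiting a given control state infinitely often.
- (b) Almost-sure termination, finiteness of expected running time, decisiveness for a single target configuration, recurrence and positive recurrence are undecidable. So is the question whether a control state is visited infinitely often with probability zero.
- (c) Fix $\delta>0$. No sound, recursively enumerable proof system proves "termination probability $<1$" for all instances whose termination probability is at most $\delta$.

The system $\mathcal V$ is a single loop with a loop-free body. Strengthening its guard by $\|x\|<m$, as in [10], gives computable lower bounds. They converge to the termination probability as $m\to\infty$, because every terminating run is bounded. By (a), no algorithm can choose $m$ so as to guarantee an error of at most $1/3$.

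**Theorem B.** From $M$ and a rational $\delta>0$ one can compute an order-2 PHORS whose termination probability is $1$ if $M$ halts and at most $\delta$ otherwise. Almost-sure termination of order-2 PHORS is $\Pi^0_2$-complete. Some order-2 PHORS has a noncomputable termination probability.

### The idea of Theorem A

A pVASS can only imitate a zero test by a test that wrongly answers "zero" with constant probability. Every finite pattern of errors then recurs forever, so a step-by-step simulation of $M$ fails.

We use the *frequency* of the answers instead. A balance equation makes this frequency $1/16$ when a tested quantity is large and positive, and $3/16$ when it is large and negative, up to ordinary random fluctuations. An affine correction therefore removes the bias exactly. This lets a pVASS follow a differential equation with sign feedback (§5).

Our equation (§4) iterates a piecewise-linear map (§3) that simulates a stack machine (§2). If $M$ runs forever, the scale grows fast enough to outrun the fluctuations. If $M$ halts, every state collapses to zero, including states corrupted by noise.

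The recursion in §2 adapts an idea of Hooper [16]. Passing from such a machine to a stable piecewise-linear map follows Blondel, Bournez, Koiran and Tsitsiklis [3]. The recurrence proof uses the fluid-limit method [5]. We prove all the versions we need.

**Conventions.** We use the maximum norm and write $t^+=\max(t,0)$ and $\lambda=6/5$. Implied constants may depend on $M$. A *PL function* is built from rational linear forms by rational linear combinations and $\max$. PL functions are Lipschitz and positively homogeneous.

## 2. A stack machine that halts from everywhere

A *stack machine* has finitely many stacks, each holding an infinite word over its own finite alphabet. It reads the tuple of top symbols. Depending on this tuple, it either halts or takes a step that replaces each top symbol by a finite word. A finite control can be kept as the top symbol of an extra stack. Let $\mathrm{ht}_j(n)$ be the net number of symbols added to stack $j$ in the first $n$ steps.

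**Lemma 1.** From $M$ one can compute a stack machine $\mathcal S$ and a configuration $c_0$ consisting of constant words such that:

- (a) If $M$ halts, there is $k$ such that no configuration admits $k$ consecutive steps.
- (b) If $M$ does not halt, the run from $c_0$ is infinite and $0\le \mathrm{ht}_j(n)=o(n)$ for all $j$.

**Proof.** Use stacks $I,J,C_1,C_2$ over $\{1,\#\}$. Write $|I|\in\mathbb N\cup\{\infty\}$ for the number of ones above the first $\#$ of $I$, and similarly for the others. A call stack saves the call site and the local variable `state`. The names $I$ and $J$ are exchanged at every call and every return, using one bit of control.

```
Main: repeat forever { call P; push 1 on J }

P: 1. push # on J, C1, C2;  state := initial state of M
   2. while top(I) = 1 {
        pop I; call P; push 1 on J;
        do one step of M on (state, |C1|, |C2|);
        halt the whole machine if M has halted }
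   3. while top(J) = 1 {
        pop J; call P; push 1 on I;
        pop each of C1, C2 whose top is 1 }
   4. pop J, C1, C2;  return
```

The *argument* of a call is the caller's $|J|$, which is the callee's $|I|$.

By induction on $k$, a call with finite argument $k$ behaves as follows, unless it discovers that $M$ halts:

- It makes subcalls with arguments $0,\dots,k-1$ and then $k-1,\dots,0$.
- It simulates $k$ steps of $M$ from the start.
- It returns with $I,J,C_1,C_2$ restored.

A call with infinite argument makes subcalls with finite arguments and simulates $M$ indefinitely. Hence, if $M$ halts within $H\ge1$ steps, every call with argument at least $H$ halts $\mathcal S$.

(b) Start at Main with $I,J,C_1,C_2$ equal to $\#^\omega$. Main makes calls with arguments $0,1,2,\dots$. Only symbols pushed during the run are ever popped. The call with argument $k$ takes at least $2^k$ steps and uses heights $O(k^2+1)$. Thus the heights are $O(\log^2 n)$.

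(a) Suppose some configuration has an infinite run. Every call *made during this run* has argument less than $H$ and returns with the four stacks restored.

Consider the activations already in progress at the start: the current one and those on the infinite call stack. Main's loop and loop 2 increase $|J|$ and make a call in each iteration, so neither can run forever. In loop 3, a call shows that $|J|$ is finite, and each iteration decreases it. Therefore none of these activations is Main, and they return one after another.

Suppose one returns with $|I|=a$. The next resumes just after a call, with $|J|=a$. Whether it resumes in loop 2 or loop 3, it pushes at least $a+1$ ones on $I$ in loop 3. It therefore returns with $|I|\ge a+1$. If $a\ge1$, it also makes a call with argument at least $a-1$. Eventually some argument is at least $H$, a contradiction.

So every run is finite. The sets of configurations admitting $k$ steps are closed and decreasing in a compact product space. Their intersection is empty, so one of them is empty. ∎

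## 3. A piecewise-linear map

**Lemma 2.** From $M$ one can compute a PL map $F:\mathbb R^m\to\mathbb R^m$ with $\|F(w)\|\le\lambda\|w\|$, and a rational vector $w^*$ of norm $1$, such that:

- (a) If $M$ halts, some iterate of $F$ is identically zero.
- (b) If $M$ does not halt, there is $\eta>0$ such that every finite or infinite sequence with
$$w_0=w^*,\qquad \|w_{n+1}-F(w_n)\|\le\eta\lambda^{2n/3}$$
satisfies $\tfrac12\lambda^n\le\|w_n\|\le\tfrac32\lambda^n$.

**Proof.** Identify the stack symbols with even digits in $\{2,\dots,b-2\}$, for a large base $b$. Encode a word by $\sum_i a_ib^{-i}$. A word with top symbol $a$ has its code in $[a/b,(a+1)/b]$, at distance at least $b^{-2}$ from the endpoints.

For each non-halting tuple $a$ of top symbols, let $Q_a=\prod_j[a_j/b,(a_j+1)/b]$. If the step replaces $a_j$ by $\omega_1\cdots\omega_l$, put
$$f_{a,j}(\xi)=\sum_{i\le l}\omega_ib^{-i}+b^{-l}(b\xi_j-a_j).$$
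These formulas define a map $f$ from the union of the disjoint boxes $Q_a$ into the unit cube. On codes, $f$ performs a step of $\mathcal S$.

If $M$ halts, then $f^k$ is nowhere defined, with $k$ as in Lemma 1. To see this, attach a finite or infinite word to each coordinate $\xi_j\in[0,1]$. Repeatedly find the symbol $a$ whose interval contains the current number $t$, and pass to $bt-a$. Stop if there is no such symbol. The map $f$ acts on these words as $\mathcal S$ does. After padding the finite words, $k$ iterations of $f$ would give $k$ steps of $\mathcal S$.

We now homogenize and extend $f$. Let $L_{a,j}(u,y)$ be the linear form $u f_{a,j}(y/u)$, and put
$$d_a=\max_j\max\Big(\frac{a_ju}{b}-y_j,\ y_j-\frac{(a_j+1)u}{b}\Big),$$
$$V=-\min_a d_a,\qquad E_j=\max_a\big(L_{a,j}-b(b+1)d_a^+\big).$$

If $V>0$, then $u>0$ and $y/u$ lies in some $Q_a$. For every other tuple $a'$ we then have $d_{a'}\ge u/b$ and $L_{a',j}\le(b+1)u$. Hence $E_j=L_{a,j}\in[0,u]$.

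Define $F=\lambda F_0$, where $F_0(u,y,\ell)=(u',y',\ell')$ is given by
$$u'=\min(u,2\ell)^+,\qquad y_j'=\min(E_j,u,2\ell)^+,\qquad \ell'=\min\big(u,\,2b^2V,\,4(2\ell-u)\big)^+.$$
All outputs lie in $[0,u^+]$, which gives the norm bound. Let $\xi_n$ be the code of the $n$-th configuration of the run from $c_0$, and put $w^*=(1,\xi_0,1)$.

(a) If $\ell\le0$, the output is zero. If $\ell'>0$, then $V>0$ and $2\ell>u$, so $u'=u$ and $y'/u'=f(y/u)$. Suppose $F^{k+1}(w)\ne0$. Then the $\ell$-coordinates of $F(w),\dots,F^k(w)$ are all positive. So $f^k$ is defined somewhere, which is impossible.

(b) Write $\lambda^{-n}w_n=(u_n,y_n,\ell_n)$. This sequence follows $F_0$ with errors at most $\varepsilon_n=\eta\lambda^{-n/3}$. We prove by induction that
$$|u_n-1|,\ |\ell_n-1|\le\tfrac1{10},\qquad D_{n,j}:=|y_{n,j}-u_n\xi_{n,j}|\le\tfrac1{4b^2}.\tag{1}$$

Under (1), $y_n/u_n$ lies in the same box $Q_a$ as $\xi_n$, and $V\ge u_n/(2b^2)$. So $F_0$ returns $(u_n,L_a(u_n,y_n),u_n)$. Thus $u_{n+1}$ and $\ell_{n+1}$ are within $\varepsilon_n$ of $u_n$.

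The slope of $f_{a,j}$ is $b^{\mathrm{ht}_j(n)-\mathrm{ht}_j(n+1)}$, so
$$D_{n+1,j}\le b^{\mathrm{ht}_j(n)-\mathrm{ht}_j(n+1)}D_{n,j}+2\varepsilon_n.$$
Since heights are nonnegative and $D_{0,j}=0$, it follows that
$$D_{n+1,j}\le2\eta\sum_{i\ge0}b^{\mathrm{ht}_j(i+1)}\lambda^{-i/3}.$$
The series converges because the heights are $o(i)$. For small $\eta$, (1) therefore persists, and it implies the stated bounds. ∎

## 4. A relay system

A *relay system* in $\mathbb R^d$ is a finite list of rules $(G_k,v_k)$, where $G_k$ is a PL function and $v_k\in\mathbb Q^d$. A rule means "add velocity $v_k$ while $G_k>0$". We write
$$\dot z=\sum_k v_k[G_k],\qquad \operatorname{sgn}G=[G]-[-G].$$

For $e\ge0$, a continuous path $z$ is an **$e$-solution** if there are continuous functions $\theta_k$ whose increments over every interval $[s,t]$ satisfy:

- (R0) $\|\Delta z-\sum_kv_k\Delta\theta_k\|\le e$.
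- (R1) $-e\le\Delta\theta_k\le t-s+e$.
- (R2) $\Delta\theta_k\ge t-s-e$ if $G_k(z)>e$ on $(s,t)$. We then say the rule is *on*.
- (R3) $\Delta\theta_k\le e$ if $G_k(z)<-e$ on $(s,t)$. We then say the rule is *off*.

Solutions need not be unique, even for $e=0$. We will use the following comparison principle.

**(CP)** Let $g$ be continuous on $[s,t]$ and let $c,\varepsilon\ge0$. Suppose $\Delta g\le-c\,\Delta t+\varepsilon$ on every subinterval in whose interior $g>\varepsilon$. Then
$$g(t)\le\max\big(g(s)-c(t-s),\varepsilon\big)+\varepsilon.$$
This follows by considering the last time, if any, at which $g\le\varepsilon$.

### The system

The state is $z=(p,q,X,Y)$, with a clock $(p,q)\in\mathbb R^2$ and registers $X,Y\in\mathbb R^m$. Put
$$A=|p|+|q|,\qquad B=\max(\|X\|,\|Y\|),\qquad \chi(s,t)=|s+t|-|s-t|.$$
The function $\chi(s,t)$ has the sign of $st$ and absolute value $2\min(|s|,|t|)$. With $\varphi=q-|p|$, the equations are
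$$\dot q=\operatorname{sgn}p,\qquad \dot p=-\operatorname{sgn}q+\tfrac1{10}\operatorname{sgn}\chi(p,4B-A),$$
$$\dot Y_i=5[\min(\varphi,F_i(X)-Y_i)]-5[\min(\varphi,Y_i-F_i(X))]+10[-A-Y_i]-10[Y_i-A].$$
The equation for $X_i$ is obtained by exchanging $X$ and $Y$ and replacing $\varphi$ by $-q-|p|$. The system is invariant under $(p,q,X,Y)\mapsto(-p,-q,Y,X)$.

The clock turns around the origin. The *copy rules*, of speed 5, alternately perform $Y:=F(X)$ and $X:=F(Y)$. The *confinement rules*, of speed 10, keep the registers within $[-A,A]$. The amplitude $A$ moves slowly towards $4B$.

A *tick* is a time at which $q=0$ and $p\ne0$. Its *amplitude* is $|p|$. Its *datum* is $X$ if $p>0$ and $Y$ if $p<0$.

**Lemma 3 (one half-turn).** There is a constant $C$ with the following property. Let $t_0$ be a tick with amplitude $a\ge Ce$, datum $w$, and $B(t_0)\le a$. Let $z$ be an $e$-solution on $[t_0,t_0+3a]$. Then there is a tick $t_1\in[t_0+a,t_0+3a]$, with amplitude $a'$ and datum $w'$, such that:

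- (i) $\frac34a\le A\le\frac54a$ on $[t_0,t_1]$, and $B(t_1)\le\lambda\|w\|+Ce$.
- (ii) $\|w'\|/a'\le\max(0.99\,\|w\|/a,\ 1/2)$.
- (iii) If $\|w\|\le a/2$, then $\|w'-F(w)\|\le Ce$.
- (iv) If $B(t_0)\le a/8$, then $a'\le0.9a$.

**Proof.** By symmetry assume $t_0=0$ and $p(0)=a$. Taking $C$ large makes $e/a$ as small as needed.

*The clock.* Up to an additive $O(e)$ on any interval:

- $p$ and $q$ move at speeds at most $1.1$ and $1$;
- $p$ falls at a speed between $0.9$ and $1.1$ while $q>e$;
- $q$ rises at speed $1$ while $p>e$, and falls at speed $1$ while $p<-e$.

Until $p$ first equals $e$, we have $q(t)=t+O(e)$. So $q>e$ after an initial time $O(e)$, and $p$ first equals $e$ at a time $\tau$ with
$$\tfrac{10}{11}a-O(e)\le\tau\le\tfrac{10}9a+O(e).$$
After a further time $O(e)$ we have $p<-e$, and $p$ keeps falling while $q>e$. Hence $q$ comes down to $e$ at time $2\tau+O(e)$, with $p\le-0.9\tau+O(e)$. It reaches $0$ at a tick $t_1=2\tau+O(e)$. On $[0,t_1]$,
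$$q(t)=\tau-|t-\tau|+O(e),\qquad 0.9|t-\tau|-O(e)\le|p(t)|\le1.1|t-\tau|+O(e).$$
Thus
$$\tfrac9{11}a-O(e)\le A\le\tfrac{11}9a+O(e).\tag{2}$$
Also $\varphi>e$ for $|t-\tau|\le a/3$, and the copy rules of $X$ are off throughout.

If $4B-A>e$ throughout, then $p$ falls at speed $0.9$ before $\tau$ and $1.1$ after it, up to $O(e)$. So $a'=\frac{11}9a+O(e)$. If $4B-A<-e$ throughout, the speeds are exchanged and $a'=\frac9{11}a+O(e)$.

*The register $X$.* Its upward confinement rule is off when $X_i>-0.7a$. Its downward one is off when $X_i<0.7a$. By (CP),
$$\min(w_i,0.7a)-O(e)\le X_i(t)\le\max(w_i,-0.7a)+O(e).$$
Consequently
$$\min(\|w\|,0.7a)-O(e)\le\|X(t)\|\le\|w\|+O(e),\tag{3}$$
and $X(t)=w+O(e)$ if $\|w\|\le a/2$.

*The register $Y$.* Suppose $F_i(X)\le\mu$ throughout, where $\mu\ge-0.7a$. When $Y_i>\mu+e$, both upward rules are off. So $Y_i\le\max(Y_i(0),\mu)+O(e)$ throughout.

When in addition $|t-\tau|\le a/3$, the downward copy rule is on. The initial excess $Y_i(0)-\mu$ is at most $1.7a$, which is less than $5\cdot\frac23a$. Applying (CP) during and after this window gives $Y_i(t_1)\le\mu+O(e)$. The symmetric lower bounds also hold.

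Taking $\mu=\lambda\|w\|+O(e)$ gives
$$\|w'\|\le\lambda\|w\|+O(e),\qquad B(t)\le\lambda B(0)+O(e).\tag{4}$$
With (2) and (3), this proves (i). If $\|w\|\le a/2$, then $|F_i(w)|\le0.6a$, and we may take $\mu=F_i(w)+O(e)$. With the symmetric bound, this proves (iii).

*The amplitude.* If $\|w\|\ge a/3$, then (3) gives $4B-A\ge a/12-O(e)>e$. Hence
$$\|w'\|/a'\le\tfrac{54}{55}\|w\|/a+O(e/a)\le0.99\,\|w\|/a.$$
If $\|w\|<a/3$, then (2) and (4) give $\|w'\|/a'\le\frac{22}{45}+O(e/a)\le\frac12$. This proves (ii).

Finally, if $B(0)\le a/8$, then (4) gives $4B-A\le-0.15a+O(e)<-e$. This proves (iv). ∎

**Lemma 4 (collapse).** If $M$ halts, there is $T$ such that every $0$-solution on $[0,\infty)$ satisfies $z(t)=0$ for all $t\ge T\|z(0)\|$.

**Proof.** The amplitude $A$ changes at speed at most $2.1$. A register coordinate outside $[-A,A]$ moves inwards at speed at least $5$. Hence $B\le A$ from time $s_0=\|z(0)\|$ on, and $A(s_0)=O(\|z(0)\|)$.

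We claim that if $s\ge s_0$ and $A(s)>0$, then $A$ vanishes within a further time $O(A(s))$.

First, a tick occurs within time $O(A(s))$. If $q(s)=0$, then $s$ is a tick. If $q(s)>0$, then $p$ falls at speed at least $0.9$ while $q>0$. Meanwhile $q$ rises until $p\le0$ and then falls at speed $1$. So $q$ reaches $0$ with $p<0$. The case $q(s)<0$ is symmetric.

Now apply Lemma 3 repeatedly with $e=0$. By (ii) and $0.99^{70}<1/2$, after 70 half-turns the datum always has norm at most half the amplitude. By (iii) and Lemma 2(a), the datum is zero after a bounded number of further half-turns. By (i), $B=0$ at all later ticks. By (iv), the amplitudes then decrease geometrically. The ticks therefore converge to a time $s+O(A(s))$ at which $A=0$. This proves the claim.

It remains to show that $A$ cannot leave zero after time $s_0$. Otherwise, there are times $s_0\le s_1<t$ with $A(s_1)=0$ and $A>0$ on $(s_1,t]$. Applying the claim at a time $s$ slightly larger than $s_1$ gives a zero in $(s,t)$, a contradiction. Since $B\le A$, the lemma follows. ∎

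**Lemma 5 (escape).** Suppose $M$ does not halt, and fix $C_0$. For all large $N$ the following holds. If $z(0)=N(2,0,w^*,0)$ and $z$ is a $C_0(N+t)^{2/3}$-solution on $[0,t]$ for every $t$, then $A(t)>0$ and $A(t)\ge t/480$ for all $t$.

**Proof.** Put $N_n=N\lambda^n$. We construct ticks $t_n$, with amplitudes $a_n$ and data $w_n$, such that
$$t_n\le300N_n,\qquad 2\|w_n\|\le a_n\le20N_n,\qquad B(t_n)\le\min(a_n,2N_n),$$
and such that $w_0/N,\dots,w_n/N$ satisfies the hypothesis of Lemma 2(b). These conditions hold for $t_0=0$.

Assume them for $n$. Lemma 2(b) gives $N_n/2\le\|w_n\|\le3N_n/2$, so $a_n\ge N_n$. Also $t_n+3a_n\le360N_n=300N_{n+1}$. For $N$ large, independently of $n$, Lemma 3 therefore applies with $e=C_0(361N_n)^{2/3}$. It yields a tick $t_{n+1}\le300N_{n+1}$ with the following properties.

- By (iii), $\|w_{n+1}-F(w_n)\|/N=O(N^{-1/3}\lambda^{2n/3})\le\eta\lambda^{2n/3}$.
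- By (ii), $2\|w_{n+1}\|\le a_{n+1}$.
- By (i), $B(t_{n+1})\le\min(0.6a_n,1.5N_{n+1})+Ce\le\min(a_{n+1},2N_{n+1})$.
- We have $a_{n+1}\le20N_n$, by (iv) if $a_n\ge16N_n$ and by (i) otherwise.

This completes the induction. The ticks tend to infinity. On $[t_n,t_{n+1}]$ we have $A\ge\frac34N_n$ and $t\le360N_n$. ∎

## 5. Running the relay system without zero tests

### Construction

Since $\max(s,t)=s+(t-s)^+$, we may add rules of velocity zero and multiply guards by positive integers so that the guards $G_1,\dots,G_r$ form a circuit:
$$G_k(z)=g_k\big(z,G_1(z)^+,\dots,G_{k-1}(z)^+\big).$$
Here each $g_k$ is an integer linear form, and $g_i=z_i$ for $i\le d$. An $e$-solution of this system is an $e$-solution of the original one. All the vectors $10v_k$ are integral.

The pVASS has two counters $h_k,s_k$ for each $k$. For a counter vector $x$, define
$$z_i=h_i-s_i\quad(i\le d),\qquad o_k=h_k-s_k-g_k(z,h_1,\dots,h_{k-1}),\qquad j_k=\min(h_k,s_k).$$
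Call $x$ *consistent* if all offsets $o_k$ vanish. For $z\in\mathbb Z^d$, the unique consistent vector with this $z$ and all $j_k=0$ is
$$x(z):\qquad h_k=G_k(z)^+,\quad s_k=(-G_k(z))^+.$$

A *noisy test* of "$c\ge D$", for a counter $c$ and an integer $D$, fails surely if $c<D$ and with probability $1/16$ otherwise. It leaves $c$ unchanged. A pVASS implements it as follows.

- If $D\le0$, toss a coin.
- If $D>0$, try to decrement $c$ a total of $D$ times. The $i$-th decrement has weight $16D-i$ and competes with a failure transition of weight $1$. Afterwards restore what was removed.

If $c\ge D>0$, the probability of passing is $\prod_{i=1}^D\frac{16D-i}{16D-i+1}=\frac{15}{16}$, as required.

A **round** consists of four steps.

1. For each $k$, draw $D_k$ uniformly from $\{0,\dots,K_k/2\}$. Let $\alpha_k\in\{0,1\}$ indicate failure of a noisy test of $h_k\ge D_k$.
2. Draw $\zeta$ uniformly from $\{-L,\dots,L\}^d$, and put
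$$\Delta z=\zeta+\sum_k10v_k(3-16\alpha_k).$$
3. For $k=1,\dots,r$, put $\delta_k=g_k(\Delta z,\Delta h_1,\dots,\Delta h_{k-1})$. Let $\beta_k$ indicate failure of a noisy test of $s_k\ge D_k+\delta_k$. Put
$$\Delta h_k=K_k(\alpha_k+\beta_k)-D_k,\qquad\Delta s_k=\Delta h_k-\delta_k.$$
4. Add all $\Delta h_k$ and $\Delta s_k$ to the counters.

Choose the integer $L$ larger than every possible norm of the sum in step 2. Then choose $K_1,K_2,\dots$ successively as positive multiples of $16$, so large that $|\delta_k|\le K_k/16$ always. This is possible because the bound on $\delta_k$ involves only earlier constants.

All intermediate values are bounded, so the finite control can store them. A round takes a bounded number of transitions.

Step 4 never blocks. If both tests for $k$ pass, they certify that the new values are nonnegative. If either fails, both increments are positive. A round preserves the offsets and changes $z$ by $\Delta z$.

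Let $\mathcal V^\circ$ repeat rounds forever, with initial counter vector $0$. Let $\mathcal V$ be

$$\textbf{while }x\ne0\textbf{ do }\text{one round}.$$

This guard needs no zero test. At *head* there is one transition for each counter, which decrements it. The next transition restores that counter and starts the round.

**Lemma 6.** From every consistent vector, every $x(z)$ can be reached by rounds. In particular $x(0)=0$ can be reached.

**Proof.** Whatever the $\alpha_k$ are, a choice of $\zeta$ makes $\Delta z$ zero or any signed unit vector. First move $z$ to the desired value, and from then on keep $\Delta z=0$.

Take the least $k$ with $j_k>0$. Choose $D_k=1$ and $D_l=0$ for $l<k$, and let all tests with index at most $k$ pass. This is possible because $\delta_1=\dots=\delta_k=0$. The round decreases $j_k$ and leaves the earlier $j_l$ at zero. Repeating this makes all $j_k$ zero. ∎

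### The simulation

Realize the tests by independent coins $\bar\alpha_k,\bar\beta_k$ of mean $1/16$: a test fails if its inequality is false or its coin is $1$. The *noise sequences* are the successive values of $\bar\alpha_k$, $\bar\beta_k$, $D_k$ and the coordinates of $\zeta$. Each is bounded and i.i.d. Let $z(20n)$ be the value of $z$ after $n$ rounds, and interpolate linearly.

**Lemma 7.** Start from any counter vector, and let $n_0$ be its largest $j_k$. Suppose $E\ge1$ bounds all $|o_k|$. Suppose it also bounds the deviation from its mean of every partial sum of every noise sequence up to round $n$. Then $\|x-x(z)\|=O(E)$ between rounds $n_0$ and $n$, and $z$ is an $O(E)$-solution on $[20n_0,20n]$.

**Proof.** Fix $k$ and drop it from the notation. If $j\ge K$, both tested inequalities hold, so
$$\Delta j\le K(\bar\alpha+\bar\beta)-D+K/16.$$
The right side has mean $K/8-K/4+K/16\le-1$. Looking back to the last round with $j<K$, if there is one, we find that after $i\le n$ rounds
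$$j\le(n_0-i)^++O(E).$$
We have $h=(g+o)^++j$ and $s=(-g-o)^++j$. Induction along the circuit now gives, from round $n_0$ on,
$$h=G(z)^++O(E),\qquad s=(-G(z))^++O(E).\tag{5}$$

Let $\theta$ increase by $10(3-16\alpha)$ in each round, and interpolate linearly. Step 2 gives (R0).

Consider a window of $\nu$ rounds, which lasts time $20\nu$. Let $a=\sum\alpha$ and $b=\sum\beta$ over the window. Then $\Delta\theta=30\nu-160a$. Thus $a=\nu/16$ corresponds to $\Delta\theta=20\nu$, and $a=3\nu/16$ corresponds to $\Delta\theta=0$.

Since $\alpha\ge\bar\alpha$,
$$a\ge\nu/16-O(E),\tag{6}$$
with equality up to $O(E)$ if $h\ge K$ throughout the window. The same holds for $b$ and $s$. Summing the updates of $h$ gives the balance equation
$$K(a+b)=\Delta h+K\nu/4+O(E).$$
Hence
$$a\le3\nu/16+\Delta h/K+O(E),\tag{7}$$
with equality up to $O(E)$ if $s\ge K$ throughout.

Let $e$ be a large constant multiple of $E$.

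- If $G>e$ throughout, then $h\ge K$ by (5). Equality in (6) gives (R2).
- If $G<-e$ throughout, then $s\ge K$ and $h=O(E)$ by (5). Equality in (7) gives (R3).
- The upper bound in (R1) is (6).
- For the lower bound in (R1), split the window at the last time when $h<K$, or at its start if there is none. On the first part $\Delta h\le K$, and we use (7). On the second part we use equality in (6). Together these give $a\le3\nu/16+O(E)$.

Incomplete rounds at the ends of an interval contribute $O(1)$. ∎

### Proof of Theorem A

Choose a positive integer multiple $z^*$ of $(2,0,w^*,0)$ that is integral, and put $x^*=x(z^*)$. By homogeneity, $Nx^*=x(Nz^*)$.

Part 1 follows from Lemma 6. That lemma also shows that the reachable configurations of $\mathcal V^\circ$ form an irreducible chain, which contains every $x(z)$ at the start of a round.

Let $\mathcal E_R$ be the event that, for every $n$, the $n$-th partial sum of each noise sequence is within $(R+n)^{2/3}$ of its mean. By Hoeffding's inequality, for some $c>0$,
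$$1-\Pr(\mathcal E_R)=O\Big(\sum_{n\ge1}\exp\big(-c(R+n)^{1/3}\big)\Big)\longrightarrow0\qquad(R\to\infty).$$

**Suppose $M$ does not halt.** Start at $Nx^*$, so that $n_0=0$. For large $N$, Lemmas 7 and 5 show that on $\mathcal E_N$
$$A(20n)>0\quad\text{and}\quad A(20n)\ge n/24\qquad\text{for all }n.\tag{8}$$
So no round ends with $x=0$. This proves part 3 and the transience in part 4.

**Suppose $M$ halts.** We use the following compactness fact. Consider a sequence of paths with bounded initial values that are $o(1)$-solutions on each bounded interval. Suppose the paths and their functions $\theta_k$, normalized to start at $0$, are uniformly Lipschitz. By Arzelà–Ascoli, a subsequence converges locally uniformly. The limit is a $0$-solution: (R0) and (R1) pass to the limit directly, and (R2) and (R3) do so on compact subintervals of $(s,t)$.

Start from a consistent $x$ with $\|x\|=R$, so that $n_0\le R$. On $\mathcal E_R$, Lemma 7 shows that
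$$t\mapsto z(20R+Rt)/R$$
is an $o(1)$-solution on bounded intervals as $R\to\infty$. Rounds have bounded increments, so the initial values and Lipschitz constants of these paths are bounded.

By compactness and Lemma 4, there is an integer $T'$ such that $\|z\|=o(R)$ after $T'R$ rounds. This holds uniformly over the starting vector and over $\mathcal E_R$, since a sequence of counterexamples would have a limit contradicting Lemma 4. By Lemma 7, the counters are then $o(R)$ as well. Outside $\mathcal E_R$ they are $O(R)$. Writing $x_n$ for the counters after $n$ rounds, we obtain an $R_0$ such that
$$\mathbb E\,\|x_{T'R}\|\le R/2\qquad\text{whenever }R\ge R_0.$$

Run the chain in blocks, each lasting $T'$ times the norm at its start. The expected number of rounds before a block ends with norm below $R_0$ is at most $T'\sum_i2^{-i}R=2T'R$.

There are finitely many consistent vectors of norm below $R_0$. By Lemma 6, from each of them $0$ is reached within a bounded number of rounds with probability bounded below. A failed attempt leaves the norm bounded. Hence the expected time to reach $0$ is $O(R+1)$. This proves part 2 and the positive recurrence in part 4.

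**Part 5.** Obtain $\mathcal V'$ from $\mathcal V^\circ$ by adding a fuel counter. Let $\Sigma=\sum_k(h_k+s_k)$. Step 4 also adds $24\,\Delta\Sigma-1$ to the fuel, and deadlocks if this is impossible.

If $M$ does not halt, start at $Nx^*$ with fuel $24\Sigma$. After $n$ rounds the fuel is $24\Sigma-n$. Since $\Sigma\ge A$, (8) shows that the run is infinite with positive probability for large $N$.

If $M$ halts, start anywhere. The system either deadlocks or begins a round, possibly with nonzero offsets. Ignore the fuel for the moment. Almost surely some $\mathcal E_R$ holds, and the offsets stay constant. By Lemma 7, the paths $t\mapsto z(20n_0+it)/i$ are $o(1)$-solutions on bounded intervals as $i\to\infty$. Their initial values tend to $0$, so by Lemma 4 all their limits vanish identically. Hence $z$, and by Lemma 7 also $\Sigma$, is $o(n)$ after $n$ rounds. The fuel would be $o(n)-n$, so the system deadlocks. ∎

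### Proof of the Corollary

Suppose a semidecidable property of the instances $(\mathcal V,Nx^*)$ holds for no $N$ when $M$ halts, and for some $N$ when $M$ does not. Searching over $N$ would then semidecide non-halting, which is impossible.

For termination and reachability in (a), apply this to "the computed approximation is below $1/2$". For (c), apply it to "the proof system proves $p_N<1$".

For (b), a decision procedure would make the failure of almost-sure termination, or of finite expected running time, such a property. By part 1, decisiveness for the target $(\mathit{head},0)$ is equivalent to $p_N=1$. Part 4 covers recurrence and positive recurrence.

Finally, the first control state of a round is visited infinitely often with probability $1-p_N$. This gives both statements about repeated visits. If deadlocks are disallowed by convention, add an idle loop at *head*; this does not change that probability. ∎

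The recurrence results also hold for continuous-time stochastic Petri nets with constant rates, since the total transition rate in $\mathcal V^\circ$ is bounded above and away from zero.

## 6. Recursion schemes: proof of Theorem B

A PHORS has finitely many simply typed rules $F\,x_1\cdots x_k=t\oplus_p t'$, whose bodies have the base type $o$. The head symbol is rewritten to $t$ with probability $p$ and to $t'$ otherwise. Termination means reaching the constant $\mathsf{stop}$. All our parameters have type $o$ or $o\to o\to o$, so our schemes have order 2.

A *coin* is a term $c:o\to o\to o$ such that $c\,x\,y$ reduces to $x$ with some probability $\pi\in(0,1)$ and to $y$ with probability $1-\pi$. Its *odds* are $\pi/(1-\pi)$. This representation of probabilities is used in [18]. Define
$$\mathsf{Inv}\,c\,x\,y=c\,y\,x,$$
$$\mathsf{Mul}\,c\,d\,x\,y=c\,\big(d\,x\,(\mathsf{Mul}\,c\,d\,x\,y)\big)\,\big(d\,(\mathsf{Mul}\,c\,d\,x\,y)\,y\big).$$

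The first rule inverts odds. The second flips both coins until they agree, so it multiplies odds exactly. It is a rejection step in the style of von Neumann, related to Freivalds's coin races [13]. We write $c^{-1}$ and $c\cdot d$ for these terms, and $c^2$ for $c\cdot c$.

**Simulation.** Take a machine with any finite number $k$ of counters and its input in the first counter. We keep a base coin $b$ of odds $\beta\ge2$, and represent an integer $n$ by a coin of odds $\beta^{2n-1}$. Then:

- zero is represented by $b^{-1}$;
- multiplication by $b^{2}$ increments, and multiplication by $(b^{2})^{-1}$ decrements;
- one flip tests "$n>0$" with error probability at most $1/\beta$;
- squaring *all* coins preserves the represented integers and replaces $\beta$ by $\beta^2$.

For each instruction $i$, introduce a nonterminal $F_i$ with coin parameters $b,c_0,c_1,\dots,c_k$. The coin $c_0$ retains the input. A bar denotes squaring. The rule is
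$$F_i\,b\,c_0\cdots c_k=R_i\ \oplus_{1/2}\ F_{\mathrm{start}}\,\bar b\,\bar c_0\,\bar c_0\,\bar b^{-1}\cdots\bar b^{-1}.$$
The right branch restarts the machine. The left branch executes the instruction:

- For "halt", $R_i=\mathsf{stop}$.
- For "increment counter $l$ and go to $j$", $R_i$ is $F_j\,\bar b\,\bar c_0\cdots\bar c_k$ with $\bar c_l$ replaced by $\bar c_l\cdot\bar b^2$.
- For "if counter $l$ is positive, decrement it and go to $j$, else go to $j'$", $R_i=c_l\,t\,t'$. Here $t'=F_{j'}\,\bar b\,\bar c_0\cdots\bar c_k$, and $t$ is the corresponding call of $F_j$ with $\bar c_l$ replaced by $\bar c_l\cdot(\bar b^2)^{-1}$.

Start with a base coin $b_0$ of rational odds $\beta_0\ge\max(2,2/\delta)$. Step $t\ge0$ errs with probability at most $\beta_0^{-2^t}$. The probability of any error is therefore at most $2/\beta_0\le\delta$.

Let $\pi_n$ be the termination probability on input $n$. If the machine does not halt on $n$, termination requires an error, so $\pi_n\le\delta$.

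Suppose instead that it halts on $n$ after $H$ instructions, counting "halt". Every attempt ends almost surely, by a restart or by termination. Each attempt succeeds with conditional probability at least $4^{-H}$. So $\pi_n=1$. Taking the machine $M$ and $n=0$ proves the first assertion.

**$\Pi^0_2$-completeness.** Add the rules
$$S=I\,b_0\,b_0^{-1},\qquad I\,b\,c=F_{\mathrm{start}}\,b\,c\,c\,b^{-1}\cdots b^{-1}\ \oplus_{3/4}\ I\,b\,(c\cdot b^2).$$
The termination probability from $S$ is
$$P=\sum_{n\ge0}3\cdot4^{-n-1}\pi_n.$$
For $\delta<1$, we have $P=1$ exactly when the machine halts on every input. That property is $\Pi^0_2$-complete. Conversely, almost-sure termination is in $\Pi^0_2$: it says that for every $m\ge1$, the probability of terminating within some finite number of steps exceeds $1-1/m$.

**A noncomputable probability.** Take $\delta=1/3$ and a machine with an undecidable halting set.

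If it does not halt on $n$, then $\pi_n$ is computable, uniformly in such $n$. Indeed, the probability of termination by simulated step $2t$ is a computable rational. Later termination requires either an error at some step $\ge t$, or no restart between steps $t$ and $2t$. These events have total probability at most $2\beta_0^{-2^t}+2^{-t}$.

Suppose $P$ were computable. Having decided halting on $0,\dots,n-1$, we could compute $\pi_0,\dots,\pi_{n-1}$, and hence
$$4^n\sum_{i\ge n}3\cdot4^{-i-1}\pi_i.$$
This number is at least $3/4$ if the machine halts on $n$, and at most $1/2$ otherwise. We could thus decide halting on every input in turn, a contradiction. ∎

## 7. What remains open

The number of counters in Theorem A grows with $M$. We do not determine whether a fixed number suffices, nor the exact arithmetical complexity of almost-sure termination for pVASS.
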